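\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exact and uniform formulas for instability zones]
{An exact formula and uniform asymptotics for the instability zones
of the Hill operator with a two term potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_n$ be the $n$-th gap length of $-y''+vy$, where
$v=2\re(a_1e^{2ix}+a_2e^{4ix})$. Djakov and Mityagin showed that
$\gamma_n$ is asymptotic to an explicit product $\Gamma_n$ for small
coupling, and also as $n\to\infty$ with $v$ fixed. We prove an exact
formula for $\gamma_n/\Gamma_n$, valid for all $n,a_1,a_2$. We then find
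the asymptotics of $\gamma_n$ uniformly in the potential, above and below
its maximum, except in transition regions at its critical values. The
errors are relative, even near the potentials for which the gap closes.
As $n\to\infty$, the relation $\gamma_n/\Gamma_n\to1$ holds exactly when
$\|v\|=o(n^{3/2})$. For bounded $v$ we expand $\gamma_n/\Gamma_n$ to all
orders.
\end{abstract}

\maketitle

\section{Introduction. Main results}

For a real $\pi$-periodic potential $v$, the spectrum of
\[
Ly=-y''+v(x)y
\]
on $\mathbb R$ is a half-line with the intervals
$(\lambda_n^-,\lambda_n^+)$, $n\ge1$, removed. These intervals are the
gaps, or instability zones. Their endpoints are eigenvalues of $L$ on
$[0,\pi]$ under the conditions
\begin{equation}\label{bc}
y(\pi)=(-1)^ny(0),\qquad y'(\pi)=(-1)^ny'(0),
\end{equation}
and the corresponding real eigenfunctions have $n$ zeros in $[0,\pi)$;
see \cite{E,MW}. We study $\gamma_n=\lambda_n^+-\lambda_n^-$ for
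\begin{equation}\label{v}
v(x)=\sum_{|k|=1,2}a_ke^{2ikx}\not\equiv0,\qquad a_{-k}=\overline{a_k}.
\end{equation}
Real $a_1,a_2$ give the Whittaker--Hill potentials $a\cos2x+b\cos4x$,
and $a_2=0$ gives the Mathieu potential. Write $a_2=-\alpha^2$ and, if
$a_2\ne0$, $a_1=-2\alpha t$ with $t\in\mathbb C$. Put
$Z_n=\{1-n,3-n,\dots,n-1\}$ and
\begin{equation}\label{Gamma}
\Gamma_n=\frac{8}{4^n[(n-1)!]^2}\prod_{j\in Z_n}|a_1+2j\alpha| .
\end{equation}

In the Mathieu case, the relation $\gamma_n\sim\Gamma_n$ is due to Levy
and Keller \cite{LK} for $a_1\to0$, and to Harrell \cite{H} and Avron and
Simon \cite{AS} for $n\to\infty$. Anahtarci and Djakov \cite{AD} found
the correction of order $n^{-3}$, and Anahtarci \cite{A} has recently
reached the order $n^{-7}$. Grigis \cite{G} applied the complex WKB method
to fixed trigonometric polynomials. For the potentials \eqref{v}, Djakov
and Mityagin \cite{DM} proved that $\gamma_n=\Gamma_n(1+O(\alpha))$ when
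$n,t$ are fixed and $\alpha\to0$, and that
\begin{equation}\label{DM}
\gamma_n=\Gamma_n\bigl(1+O(\log n/n)\bigr)
\end{equation}
when $v$ is fixed and $n\to\infty$. Luo \cite{L} considered other scalings
of the two small coefficients.

In each of these results either $n$ or $v$ is fixed. This leaves two
questions.

(i) What is the ratio $\gamma_n/\Gamma_n$, and when is it close to $1$?

(ii) How does $\gamma_n$ behave when $n$, $a_1$ and $a_2$ vary
independently?

Let $\av g=\frac1\pi\int_0^\pi g\,dx$ and $\|v\|^2=\av{v^2}$. Denote by
$g_k$ the coefficient of $e^{2ikx}$ in a $\pi$-periodic function $g$, and
set
\begin{equation}\label{Bv}
\cB(f,g)=2\sum_k|k|f_{-k}g_k,\qquad
v_s=\sum_{|k|=1,2}e^{|k|s}a_ke^{2ikx}.
\end{equation}
Passing from $v$ to $v_s$ multiplies $\alpha$ by $e^s$ and keeps $t$. Our
first result (Thm.~\ref{exact}) is the identity
\begin{equation}\label{main1}
\gamma_n=\Gamma_n\exp\Bigl(-\int_{-\infty}^0
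\bigl[n+\cB(y_+^2,y_-^2)\bigr]ds\Bigr),
\end{equation}
where $y_\pm$ are the normalized eigenfunctions at the ends of the $n$-th
gap of $v_s$. It has no restriction on $n$ or on the size of $v$. It
determines an exponentially small gap from eigenfunctions known only to
polynomial accuracy.

From \eqref{main1} we deduce (Thm.~\ref{range}) that, for any sequence of
potentials with $\Gamma_n\ne0$ and $n\to\infty$,
\begin{equation}\label{main2}
\gamma_n/\Gamma_n\to1\quad\Longleftrightarrow\quad\|v\|=o(n^{3/2}).
\end{equation}
The same theorem replaces the remainder in \eqref{DM} by a complete
asymptotic series. Its first term is $-(2|a_1|^2+|a_2|^2)/(8n^3)$.

To answer (ii), define the classical energy $E$ and the level spacing
$\omega$ by
\[
N(\lambda)=\bigl\langle\sqrt{(\lambda-v)_+}\bigr\rangle,\qquad
N(E)=n,\qquad\omega=1/N'(E).
\]
The zeros of $Q=E-v$ in $\mathbb C$ are the \emph{turning points}. The
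components of $\{v<E\}$ and $\{v>E\}$ in $\mathbb R$ are the \emph{wells}
and the \emph{barriers}. We measure lengths in the metric $|Q|^{1/2}|dx|$.
Let $\kappa$ be the least length of a path that meets $\mathbb R$ and joins
two distinct turning points; put $\kappa=0$ if $E$ is a critical value of
$v$ on $\mathbb R$. For $E>\max v$, it is twice the distance from
$\mathbb R$ to the turning points. Our large parameter is
\[
\mu=\min(n,\kappa).
\]
Finally, put $d=\dist(\re t,Z_n)$ and
\[
\Xi_n=\exp\Bigl(-\frac12\int_{-n}^n\log|t-u|\,du\Bigr)
\prod_{j\in Z_n}|t-j|\qquad(\Xi_n=1\ \text{if}\ a_2=0).
\]
We prove (Thms.~\ref{above} and \ref{below}) that, according to the number
of barriers in a period,
\begin{equation}\label{main3}
\frac{\gamma_n}{\omega}\sim
\begin{cases}
\frac2\pi\,\Xi_n\,e^{-\kappa},&\text{no barrier},\\[2pt]
1,&\text{one barrier},\\[2pt]
2\sqrt{d^2+\pi^{-2}(e^{-\sigma_1}-e^{-\sigma_2})^2},&\text{two barriers},
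\end{cases}
\end{equation}
where $\sigma_1,\sigma_2$ are the lengths of the barriers. The relative
error is $O(1/\mu)$ in the first two cases and
$O(\mu^{-1}\log(2+\|v\|\mu^{-2}))$ in the third. The constants are absolute.

The three lines have familiar semiclassical prototypes: Dykhne's formula
\cite{Dy} (see \cite{WK}, and \cite{BD,DU} for the Mathieu equation), the
Bohr--Sommerfeld rule, and the splitting of levels in a double well (see
\cite{GG}). What \eqref{main3} adds is uniformity. The error remains
relative when two tunnelling contributions cancel to arbitrary precision,
and when two nonreal turning points collide. The cases that \eqref{main3}
leaves out are described in Section~\ref{comments}.

\section{Preliminaries}

1. The constants $c,C>0$, and those implied by $O$, $\lesssim$ and
$\asymp$, are absolute unless we say otherwise. A dot denotes $d/ds$ along
the family $v_s$, with $n$ fixed.

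We use the small coupling theorem of \cite[Sects.~3 and 6]{DM} (of
\cite{LK} if $a_2=0$) in the following form. For fixed $n$ and $v$,
\begin{equation}\label{small}
\lim_{s\to-\infty}e^{-ns}\gamma_n(v_s)=\Gamma_n(v).
\end{equation}

Let $H$ be the Hilbert transform, $(Hg)_k=-i\sgn(k)g_k$. Then
$\cB(f,g)=\av{f\,(Hg)'}$. For real $g$, the function $(Hg)'$ is nonnegative
at a global maximum of $g$, and
\begin{equation}\label{douglas}
\cB(g,g)=\frac1{2\pi^2}\int_0^\pi\!\!\int_{\mathbb R}
\frac{(g(x)-g(x'))^2}{(x-x')^2}\,dx'dx .
\end{equation}
The operators
\[
K^0_\lambda g=2(\lambda-v)g'-v'g,\qquad
K_\lambda g=\tfrac12g'''+K_\lambda^0g
\]
are skew-symmetric on $\pi$-periodic functions. If $Ly=\lambda y$, then
$K_\lambda(y^2)=0$. If $\lambda>\max v$, then
$K^0_\lambda\bigl((\lambda-v)^{-1/2}\bigr)=0$.

\begin{Lemma}\label{comm}
Let $K$ be $K_\lambda$ or $K_\lambda^0$, and let $g$ be smooth and
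$\pi$-periodic. If $Kg=0$ and $\av g=1$, then
\begin{equation}\label{KH}
KHg=2\bigl(\dot v-\av{g\dot v}\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
In the basis $e^{2ikx}$ the off-diagonal entries of $K$ are
$-2i(k+l)a_{k-l}$. Hence the entries of $KH-HK$ are
\[
2(k+l)(\sgn k-\sgn l)\,a_{k-l}.
\]
They vanish if $kl>0$. They also vanish if $kl<0$, because then
$|k-l|\le2$ forces $k+l=0$. The column $l=0$ contributes $2\av g\dot v$ to
$(KH-HK)g$, and the row $k=0$ contributes $-2\av{g\dot v}$.
\end{proof}

2. The next lemma evaluates the integrand of \eqref{main1} in terms of an
approximate momentum $p$. Let $p>0$ be analytic and $\pi$-periodic, with
$\av p=n$ and $|p'|\le p^2$. Put
\begin{equation}\label{S}
\omega=\frac2{\av{1/p}},\qquad\varrho=\frac\omega{2p},\qquad
S=\lambda_*-v-p^2+p^{1/2}(p^{-1/2})'',
\end{equation}
where the constant $\lambda_*$ is chosen so that $\av{\varrho S}=0$. Note
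that $\av\varrho=1$. For $p=\sqrt{E-v}$, this $\omega$ agrees with that of
Section~1.

\begin{Lemma}\label{wkb}
Let $y_\pm$ be real orthogonal eigenfunctions for $\lambda_n^\pm$ with
$\av{y_\pm^2}=1$. Suppose that the following conditions hold for some $h>0$
and a sufficiently small $\eta>0$.

(a) Each function $U=(S-S(x_1))/p^2$, $x_1\in\mathbb R$, satisfies
\[
\sup_{\mathbb R}|U|+\int_0^\pi(|U'|+pU^2)\,dx\le\eta .
\]

(b) The function $p$ is holomorphic for $0\le\im x\le h$. For real $x$ and
$0\le\tau\le h$,
\[
\Bigl|\frac{p(x+i\tau)}{p(x)}-1\Bigr|\le\frac12,\qquad
\int_0^h\Bigl|\frac Sp(x+i\tau)\Bigr|d\tau\le1 .
\]
Moreover, $\av{\varrho e^{-hp}}\le\eta\min(1,h\sqrt\omega)$.

Then
\begin{equation}\label{local}
\cB(y_+^2,y_-^2)=\cB(\varrho,\varrho)-\omega/2+O(\eta\omega).
\end{equation}
\end{Lemma}

\begin{proof}
{\em Step 1.} Let $y$ be one of $y_\pm$, with eigenvalue $\lambda$. In the
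variable $\xi=\int_0^xp$, the function $Y=p^{1/2}y$ solves
\[
Y_{\xi\xi}+(1+U)Y=0,\qquad U=(\lambda-\lambda_*+S)/p^2.
\]
Write $Y=A\sin\phi$ and $Y_\xi=A\cos\phi$. Then
\[
\phi_\xi=1+U\sin^2\phi,\qquad(\log A)_\xi=-\tfrac12U\sin2\phi .
\]
Both $\phi$ and $\xi$ increase by $\pi n$ over a period, so $U$ has a real
zero. Hence $|\lambda-\lambda_*|\le\sup|S|$, and (a) applies to $U$. It
applies to $S/p^2$ too, because $S$ has a real zero.

Substitute $d\xi=d\phi-U\sin^2\phi\,d\xi$ and integrate by parts. This gives
$\int Ue^{2i\phi}d\xi=O(\eta)$ over every subinterval of a period. Set
$\Phi=\int_0^x\bigl(p+S/(2p)\bigr)$, so that $\Phi(\pi)=\pi n$. On $[0,\pi]$
we get $A=A(0)(1+O(\eta))$ and
\[
\phi(x)-\phi(0)=\Phi(x)+\frac{\lambda-\lambda_*}2\int_0^x\frac{dx}p+O(\eta).
\]
The middle term on the right is monotone, and it is $O(\eta)$ at $x=\pi$.
So it is $O(\eta)$ throughout. Therefore, with constants $b_\pm>0$ and
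$\beta_\pm$,
\begin{equation}\label{ysq}
\begin{aligned}
y_\pm&=\sqrt{2b_\pm\varrho}\,\bigl(\sin(\Phi+\beta_\pm)+O(\eta)\bigr),\\
y_\pm^2&=b_\pm\varrho\,\bigl(1-\cos(2\Phi+2\beta_\pm)+e_\pm\bigr),
\end{aligned}
\end{equation}
where $e_\pm$ are periodic and $|e_\pm|+|e_\pm'|/p\lesssim\eta$.

{\em Step 2.} The function $f=\varrho e^{2i(\Phi+\beta_-)}$ is periodic. By
(b), $|f(x+ih)|\lesssim\varrho(x)e^{-hp(x)}$. Shifting the contour, we
obtain $|f_k|\lesssim e^{-2|k|h}\av{\varrho e^{-hp}}$ for $k\le0$. Thus
\[
|f_0|\lesssim\eta,\qquad\sum_{k<0}|k||f_k|^2\lesssim\eta^2\omega .
\]
Also $\sum_kk|f_k|^2=\av{\varrho^2\Phi'}=\omega/2+O(\eta\omega)$. It follows
that
\begin{equation}\label{Ref}
\cB(\re f,\re f)=\sum_{k>0}k\,|f_k+\overline{f_{-k}}|^2
=\omega/2+O(\eta\omega).
\end{equation}
Since $f_0=O(\eta)$, the normalization of $y_\pm$ gives $b_\pm=1+O(\eta)$,
and their orthogonality gives $\cos(\beta_+-\beta_-)=O(\eta)$. So
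\eqref{ysq} becomes
\[
y_\pm^2=\varrho\pm\re f+\varrho\tilde e_\pm,\qquad
|\tilde e_\pm|+|\tilde e_\pm'|/p\lesssim\eta .
\]

{\em Step 3.} For real $g$ we have
$\cB(g,g)\lesssim\av{pg^2+(g')^2/p}$. Indeed, $|(1/p)'|\le1$, so $p$ changes
by a bounded factor between $x$ and $x'$ if
$|x-x'|\le\frac12\max(1/p(x),1/p(x'))$. On this part of \eqref{douglas},
apply Cauchy's inequality to $\int_{x'}^xg'$. On the rest, bound the
numerator by $2g(x)^2+2g(x')^2$.

In particular, $\cB(\varrho,\varrho)\lesssim\omega$ and
$\cB(\varrho\tilde e_\pm,\varrho\tilde e_\pm)\lesssim\eta^2\omega$. When we
expand $\cB(y_+^2,y_-^2)$, the two terms $\cB(\varrho,\re f)$ cancel. Now
\eqref{Ref} and Cauchy's inequality for $\cB$ give \eqref{local}.
\end{proof}

\section{An exact formula for the spectral gaps}

\begin{Theorem}\label{exact}
Let $v$ be of the form \eqref{v}, and let $n\ge1$. If $\Gamma_n=0$, then
$\gamma_n=0$. If $\Gamma_n\ne0$, then the $n$-th gap of $v_s$ is open for
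every real $s$, and
\[
\gamma_n=\Gamma_n\exp\Bigl(-\int_{-\infty}^0
\bigl[n+\cB(y_+^2,y_-^2)\bigr]ds\Bigr).
\]
Here $y_\pm$ are real eigenfunctions for $\lambda_n^\pm(v_s)$ with
$\av{y_\pm^2}=1$, and the integral converges absolutely.
\end{Theorem}

\begin{proof}
The potential $v_s$ is a polynomial in $e^s$, and the pair $\lambda_n^\pm$
never meets the other eigenvalues of the problem \eqref{bc}. By Rellich's
theorem \cite[Ch.~VII]{K}, we may label this pair $\lambda_1,\lambda_2$ and
choose real orthonormal eigenfunctions $y_1,y_2$ so that all of them are
analytic in $e^s\in[0,\infty)$, the eigenfunctions in the norm of $H^2$. We
have $\dot\lambda_j=\av{y_j^2\dot v}$.

Apply \eqref{KH} to $g=y_1^2$, multiply by $y_2^2$ and average:
\[
\av{y_2^2\,K_{\lambda_1}H(y_1^2)}=2(\dot\lambda_2-\dot\lambda_1).
\]
Now $K_{\lambda_1}=K_{\lambda_2}+2(\lambda_1-\lambda_2)\,d/dx$, and the
skew-symmetric operator $K_{\lambda_2}$ annihilates $y_2^2$. Hence
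\begin{equation}\label{ode}
\frac d{ds}(\lambda_1-\lambda_2)=-\cB(y_1^2,y_2^2)\,(\lambda_1-\lambda_2).
\end{equation}

At $e^s=0$ the squares of $y_1,y_2$ are $1\pm\cos(2nx+\beta)$ for some
$\beta$. So $\cB(y_1^2,y_2^2)=-n+O(e^s)$ as $s\to-\infty$, with a constant
depending on $n$ and $v$. It remains to solve the linear equation
\eqref{ode} under the condition \eqref{small}.
\end{proof}

Thus the $n$-th gap is closed exactly when $a_2\ne0$ and $t\in Z_n$. For
even potentials this is the coexistence theorem of Magnus and Winkler
\cite{MW}, in the sharp form given in \cite{DM0}.

\section{The gaps above the maximum of the potential}

\begin{Theorem}\label{above}
If $E>\max v$ and $\mu\ge C$, then
\[
\gamma_n=\frac2\pi\,\omega\,\Xi_n\,e^{-\kappa}\bigl(1+O(1/\mu)\bigr).
\]
\end{Theorem}

\begin{proof}
We may assume $\Gamma_n\ne0$, since otherwise both sides vanish. Put
$p=\sqrt Q$ and $\varrho=\omega/(2p)$.

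\medskip
{\em Step 1. The shape of $p$.} By the Fej\'er--Riesz theorem, $p$ is a
constant multiple of $d_1d_2$, where
\[
d_j(x)=|1-z_je^{-2ix}|,\qquad|z_2|\le|z_1|<1.
\]
Set
\[
\ell=\min(d_1,d_2),\qquad\delta=1-|z_1|,\qquad p_0=\min p,\qquad
m=\delta p_0\le n.
\]
Choose $x_0$ with $d_1(x_0)=\delta$. For every $x$,
\[
d_2(x_0)\le\delta+|z_1-z_2|\le3\max(d_1(x),d_2(x)),
\]
and hence
\begin{equation}\label{pl}
p(x)\ge p(x_0)\,\ell(x)/(3\delta).
\end{equation}
In particular $p(x_0)\le3p_0$, and $p\asymp p_0$ for $|x-x_0|\le\delta$.
Therefore
\begin{equation}\label{geom}
\omega\lesssim p_0/\delta,\qquad\av{\ell^{-k}}\lesssim\delta^{1-k},\qquad
\av{p^{-k}}\lesssim\delta p_0^{-k}\qquad(k=2,3).
\end{equation}
If $\delta\le1/2$, a turning point lies above $x_0$ at height
$\asymp\delta$, and $|Q|\lesssim p_0^2$ on the segment joining them. If
$\delta\ge1/2$, then $p\asymp n$. Thus
\begin{equation}\label{mk}
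\kappa\lesssim m\quad\text{if }\delta\le\tfrac12,\qquad
m\asymp n\quad\text{if }\delta\ge\tfrac12 .
\end{equation}
In both cases $m\gtrsim\mu$.

\medskip
{\em Step 2. The classical quantities along the family $v_s$.}

\begin{Lemma}\label{flow}
The inequality $E>\max v$ holds for all $v_s$ with $s\le0$, and $m$
decreases in $s$. Moreover,
\begin{equation}\label{fl}
\dot\omega=-\omega\,\cB(\varrho,\varrho),\qquad\dot\kappa=-\omega/2,\qquad
\dot m\le-c|z_1|\omega\quad\text{a.e.}
\end{equation}
\end{Lemma}

\begin{proof}
As long as $Q>0$, differentiating $\av p=n$ gives
$\dot E=\av{\varrho\dot v}$. By Lemma~\ref{comm},
\begin{equation}\label{Qdot}
\dot Q=-\tfrac12K_E^0H\varrho=-Q\,(H\varrho)'-\tfrac12Q'H\varrho .
\end{equation}
At a global minimum of $Q$ the function $\varrho$ is maximal, so
$\dot Q\le0$ there. Hence $p_0$ does not increase with $s$, and $Q$ stays
positive for all $s\le0$.

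Regard $n$ for a moment as a continuous variable, so that
$\omega=\partial_nE$. We have $K_E^0\partial_E\varrho=-2\varrho'$ and
$\av{\partial_E\varrho}=0$. Pairing \eqref{KH} for $g=\varrho$ with
$\partial_E\varrho$ gives
$\av{\dot v\,\partial_E\varrho}=-\cB(\varrho,\varrho)$. Differentiating
$\dot E=\av{\varrho\dot v}$ in $n$, we get the first formula in \eqref{fl}.

The function $P=\varrho+iH\varrho$ extends holomorphically to the upper
half-plane, where $\re P>0$ is the Poisson integral of $\varrho$. Put
$X=-iP/2$. Since $K_E^0\varrho=0$, equation \eqref{Qdot} says that
\[
\dot Q+XQ'+2X'Q=0 .
\]
So the flow $\dot x=X(x)$, which is a Loewner--Kufarev flow, preserves
$Q\,dx^2$. Run it backward from $s$ to $s-\epsilon$. It maps the upper
half-plane isometrically onto the region above a curve of height
$\epsilon\varrho/2+O(\epsilon^2)$. Each point of this curve is at distance
$\epsilon\omega/4+O(\epsilon^2)$ from $\mathbb R$. Hence
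$\dot\kappa=-\omega/2$.

The turning points move with the flow. Therefore, almost everywhere,
\[
\frac d{ds}\log|z_1|
=\Bigl\langle\varrho\,\frac{1-|z_1|^2}{d_1^2}\Bigr\rangle
\gtrsim\frac\omega{p_0},
\]
where the lower bound comes from the interval $|x-x_0|\le\delta$. Since
$p_0$ does not increase, the assertions about $m$ follow.
\end{proof}

\medskip
{\em Step 3. Integration of the exact formula.} Let $u=\|v\|/n^2$. For small
$u$, both $\omega/n-2$ and $\cB(\varrho,\varrho)$ are analytic functions of
$v/n^2$ that vanish to second order at $0$. Expanding $\av{\sqrt{E-v}}=n$, we
find
\begin{equation}\label{om}
\frac\omega2=n-\frac{\|v\|^2}{4n^3}+O\Bigl(\frac{\|v\|^3}{n^5}\Bigr).
\end{equation}
Put
\[
J=\int_{-\infty}^0\Bigl(n-\frac\omega2\Bigr)ds,\qquad
\mathcal E=\cB(\varrho,\varrho)-\frac\omega2-\cB(y_+^2,y_-^2).
\]
Theorem~\ref{exact} and \eqref{fl} give
\begin{equation}\label{int}
\log\frac{\gamma_n}{\Gamma_n}=\log\frac\omega{2n}-J
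+\int_{-\infty}^0\mathcal E\,ds .
\end{equation}
We claim that, for suitable absolute constants $m_0$ and $c_0$,
\begin{align}
|\mathcal E|&\lesssim\omega/m^2&&\text{if }m\ge m_0,\label{E1}\\
|\mathcal E|&\lesssim u^2/n&&\text{if }u\le c_0,\ n\ge m_0.\label{E2}
\end{align}

To prove \eqref{E1}, we use Lemma~\ref{wkb} with $h=c\delta$. The
factorization of $Q$ shows that $|p(x')/p(x)-1|\le1/2$ in the complex disc
$|x'-x|\le2c\,\ell(x)$. Cauchy's estimates give $|S|\lesssim\delta^{-2}$ in
the strip, and $|p'|\lesssim p/\ell$, $|S'|\lesssim\ell^{-3}$ on
$\mathbb R$. By \eqref{pl}, the functions in condition (a) satisfy
\[
|U|\lesssim\delta^{-2}p^{-2},\qquad|U'|\lesssim p_0^{-2}\ell^{-3}.
\]
So \eqref{geom} yields (a) with $\eta=Cm^{-2}$. It also yields
\[
\av{\varrho e^{-hp}}\le e^{-hp_0/2}\,\frac\omega h\,\av{p^{-2}}
\lesssim e^{-cm/2}\frac\omega{p_0^2}
\lesssim m^{-2}\min(1,h\sqrt\omega).
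\]
The integral in (b) is $O(1/m)$. This proves \eqref{E1}.

To prove \eqref{E2}, we choose $p$ so that $S$ has no term linear in $v$.
Let $\hat v$ have the coefficients $a_k/(1-k^2/n^2)$, so that
$\hat v-v=-\hat v''/(4n^2)$. In Lemma~\ref{wkb} take
$\hat p=(\hat E-\hat v)^{1/2}$, where $\av{\hat p}=n$, and
$h=\frac18\log(1/u)$. For $0\le\tau=\im x\le h$ we have
$\hat p=n(1+O(ue^{4\tau}))$ and
\[
S=\text{const}+\frac{\hat v''}4\Bigl(\frac1{\hat p^2}-\frac1{n^2}\Bigr)
+\frac{5(\hat v')^2}{16\hat p^4}=O(u^2e^{8\tau}).
\]
On $\mathbb R$ we also have $S'=O(u^2)$ and
$e^{-h\hat p}\le u^{n/16}\le u^2/n^2$. So the lemma applies with
$\eta=Cu^2/n^2$. Since $\|\hat v-v\|\lesssim\|v\|/n^2$, replacing $\hat p$
by $p$ changes $\omega$ and $\cB(\varrho,\varrho)$ by $O(u^2/n)$. This
proves \eqref{E2}.

By \eqref{E2}, the values of $s$ with $\|v_s\|\le c_0n^2$ contribute
$O(1/n)$ to the integral in \eqref{int}. For the other values of $s$ we have
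$|z_1|\gtrsim1$, because $\|v_s\|\lesssim|z_1|n^2$ when $|z_1|\le1/2$. There
\eqref{E1} and \eqref{fl} give $|\mathcal E|\lesssim-\dot m/m^2$. Since $m$
is monotone, we conclude that
\begin{equation}\label{ratio}
\log\frac{\gamma_n}{\Gamma_n}=\log\frac\omega{2n}-J+O(1/m)
\qquad(m\ge m_0).
\end{equation}

\medskip
{\em Step 4. Evaluation of $J$.} By \eqref{fl},
\[
J=\kappa-\kappa^0,\qquad
\kappa^0(v)=\lim_{s\to-\infty}\bigl(\kappa(v_s)+ns\bigr).
\]
The limit is defined for every $v\ne0$ of the form \eqref{v}. It is
continuous in $v$ and invariant under translations of $x$, and
$\kappa^0(v_s)=\kappa^0(v)-ns$. We show that
\begin{equation}\label{k0}
\kappa^0=n\log(4n^2)-2n-\frac12\int_{-n}^n\log|a_1+2u\alpha|\,du .
\end{equation}
By these properties we may assume $\alpha=1$ and $t\notin\mathbb R$.

Put $z=e^{s+2ix}$ in the lower half-plane. For bounded $|z|\ge e^s$,
\[
Q=q(z)+O(e^{2s}/|z|),\qquad q=n^2+2tz+z^2,
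\]
with a constant depending on $n,t$. The number $\kappa(v_s)$ is the distance
from the circle $|z|=e^s$ to the zeros of $Q$ in the metric
$|Q|^{1/2}|dz/z|$. A primitive of $\sqrt q\,dz/z$, with $\sqrt{q(0)}=n$, is
\[
F=\sqrt q-n+t\log\frac{z+t+\sqrt q}{t+n}
+n\log\frac{2n^2z}{n^2+tz+n\sqrt q}.
\]
Near $0$ we have $F=n\log z+O(z)$, so the level curves of $\re F$ are closed
there. In the limiting metric, a shortest path from such a curve to the
zeros of $q$ is straight and orthogonal to the curve. Its length is
therefore the increment of $\re F$. Hence $\kappa^0$ is the value of some
branch of $\re F$ at a zero of $q$.

At such a zero, $(z+t)^2=t^2-n^2$ and $n^2+tz=-z(z+t)$. Thus
\[
\kappa^0=\re\Bigl[\frac{t-n}2\log(t-n)-\frac{t+n}2\log(t+n)\Bigr]
-n+n\log(2n^2)+\pi k\im t,
\]
with principal logarithms and an integer $k$. This is \eqref{k0}, apart from
the last term. By continuity, $k$ is constant in each of the half-planes
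$\pm\im t>0$. By scaling and continuity, both sides of \eqref{k0} equal
$-n\log|t|$ plus a bounded term as $t\to\infty$. So $k=0$.

Now \eqref{Gamma}, \eqref{k0} and Stirling's formula give
\begin{equation}\label{stirling}
\Gamma_n=\frac{4n}\pi\,\Xi_n\,e^{-\kappa^0}\bigl(1+O(1/n)\bigr).
\end{equation}
Inserting this and $J=\kappa-\kappa^0$ into \eqref{ratio}, we obtain the
theorem.
\end{proof}

\section{The range and the remainder of the product formula}

Recall (see \cite[Sect.~1.5]{M}) that both $\lambda_n^\pm$ have the
expansion
\begin{equation}\label{Lam}
\Lambda(n)=n^2+\sum_{k\ge1}c_k(v)n^{-2k},\qquad c_1=\|v\|^2/4 .
\end{equation}
The $c_k$ are polynomials in the coefficients of $v$ without constant terms.
Put $\tilde c_k=\int_{-\infty}^0c_k(v_s)\,ds$.

\begin{Theorem}\label{range}
Let $n\ge C$.

(a) If $\|v\|\le cn^2$, then
\[
\gamma_n=\Gamma_n\exp\Bigl[-\frac{2|a_1|^2+|a_2|^2}{8n^3}
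-\frac{|a_1|^2+|a_2|^2}{2n^4}
+O\Bigl(\frac{\|v\|^2+\|v\|^3}{n^5}\Bigr)\Bigr].
\]

(b) For every $v$ of the form \eqref{v},
\[
\gamma_n\le\Gamma_n\exp\bigl(-c\min(\|v\|^2/n^3,\,n)\bigr).
\]

(c) Uniformly for bounded $v$ with $\Gamma_n\ne0$, there is a complete
asymptotic expansion
\[
\frac{\gamma_n}{\Gamma_n}\sim
\Bigl(1-\sum_{k\ge1}\frac{kc_k}{n^{2k+2}}\Bigr)
\exp\Bigl(-\sum_{k\ge1}\frac{k\tilde c_k}{n^{2k+1}}\Bigr),
\qquad n\to\infty.
\]
\end{Theorem}

Parts (a) and (b) imply \eqref{main2}. For $v=2a\cos2x$ one has
$c_1=c_2=a^2/2$ and $c_3=a^2/2+5a^4/32$, and the terms of (c) through
$n^{-7}$ are those found in \cite{A}.

\begin{proof}
We may assume $\Gamma_n\ne0$. Part (a) follows from \eqref{om}, \eqref{int}
and \eqref{E2}, since $\|v_s\|^2=2|a_1|^2e^{2s}+2|a_2|^2e^{4s}$.

\medskip
(b) Decreasing $c_0$ if necessary, we get (b) from (a) when
$\|v\|\le c_0n^2$. Otherwise, define $s_0<0$ by $\|v_{s_0}\|=c_0n^2$. Let
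$s_1$ be the largest $s\le0$ for which $E>\max v_s$ and $m\ge m_0$. Since
$m\asymp n$ at $s_0$, we have $s_1\ge s_0$.

Cauchy's inequality gives $\av p\av{1/p}\ge1$, that is, $\omega\le2n$.
Together with \eqref{om}, this shows that
\[
J(v_{s_1})\ge J(v_{s_0})\ge cn .
\]
If $s_1=0$, then \eqref{ratio} proves (b).

Let $s_1<0$. Then $m=m_0$ at $s_1$, so $\kappa(v_{s_1})\lesssim1$ by
\eqref{mk}. Hence $\kappa^0(v)\le C-cn-n|s_1|$, and \eqref{stirling} gives
\begin{equation}\label{low}
\Gamma_n\gtrsim n\,\Xi_n\,e^{cn+n|s_1|}.
\end{equation}
Put $D=\min(1,\dist(t,Z_n))$, with $D=1$ if $a_2=0$. In the sum
\[
\log\Xi_n=\sum_{j\in Z_n}\Bigl(\log|t-j|
-\frac12\int_{j-1}^{j+1}\log|t-u|\,du\Bigr),
\]
each term with $|t-j|\ge1$ is $O(|t-j|^{-2})$, and at most one other term is
present. Thus $\Xi_n\asymp D$.

The $n$-th gap is closed for the zero potential, and also for the potentials
with the same $\alpha$ and with $t\in Z_n$. By the min-max principle,
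$\gamma_n\lesssim(1+\|v\|)D$. A positive trigonometric polynomial $Q$ with
two harmonics satisfies $\|Q\|\lesssim\av{\sqrt Q}^2$, so
$\|v_{s_1}\|\lesssim n^2$. Therefore
$\gamma_n\lesssim n^2e^{2|s_1|}\Xi_n$. By \eqref{low},
$\gamma_n/\Gamma_n\lesssim ne^{-cn}$, and (b) follows.

\medskip
(c) In this part the constants may depend on the bound for $v$ and on the
order of approximation. Let
$p=\sqrt\lambda\,\bigl(1+\sum_{k\ge1}w_k(x)\lambda^{-k}\bigr)$ be the formal
WKB solution of
\[
p^2-p^{1/2}(p^{-1/2})''=\lambda-v .
\]
Differentiation in $x$ gives $K_\lambda(1/p)=0$. Let $\partial$ denote
differentiation in $\lambda$ or in $s$. For $g=p^{-1/2}$, the function
$g^2\partial(g''/g)=g\,\partial g''-g''\partial g$ has mean zero. Hence
\[
2\,\partial\av p=\av{p^{-1}\partial(\lambda-v)}.
\]
Define the series $\lambda=\Lambda(n)$ by $\av p=n$, and define
$\omega,\varrho$ by \eqref{S}. Then $\partial_n\Lambda=\omega$ and
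$\dot\Lambda=\av{\varrho\dot v}$. The proof of the first formula in
\eqref{fl}, with $K$ in place of $K^0$, gives
$\dot\omega=-\omega\cB(\varrho,\varrho)$ as an identity of formal series.

Fix $M$. A sufficiently long partial sum of $p$, with $\lambda$ adjusted so
that its mean is $n$, satisfies the conditions of Lemma~\ref{wkb} with $h=1$
and $S,\eta=O(n^{-M-2})$. Step~1 of that lemma identifies $\Lambda$ with
\eqref{Lam}. By \eqref{ode} and \eqref{local},
\[
\frac d{ds}\log\frac{\gamma_n}{\Gamma_n}
=\frac{\dot\omega}\omega+\frac\omega2-n+O(n^{-M-1})
\]
uniformly for $s\le0$, where $\omega$ now stands for a long partial sum of
$\partial_n\Lambda$. Integrate over $-M\log n\le s\le0$. At the lower limit,
$\log(\gamma_n/\Gamma_n)$ is $O(n^{-M})$ by (a), and so is each $c_k$ and
$\tilde c_k$. Since $M$ is arbitrary, (c) follows.
\end{proof}

\section{The gaps below the maximum of the potential}

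\begin{Theorem}\label{below}
Let $E<\max v$.

(a) If a period contains one barrier and $\mu\ge C$, then
$\gamma_n=\omega(1+O(1/\mu))$.

(b) Suppose that a period contains two barriers, of lengths
$\sigma_1,\sigma_2$. Put $l=\log(2+\|v\|\mu^{-2})$. If $\mu\ge Cl$, then
\[
\gamma_n=2\omega\sqrt{d^2+\pi^{-2}(e^{-\sigma_1}-e^{-\sigma_2})^2}\,
\bigl(1+O(l/\mu)\bigr).
\]
Moreover, $|\sigma_1-\sigma_2|=\pi|\im t|$.
\end{Theorem}

We use Olver's error bounds for $y''+Qy=0$. Put $\xi=\int\sqrt Q\,dx$ and
$R=Q^{-3/4}(Q^{-1/4})''$. Suppose that $|e^{\pm i\xi}|$ does not decrease
along a path, which may start at infinity, and that $\int|R\,d\xi|\le1$ on
it. Then there is a solution
\begin{equation}\label{LG}
Q^{-1/4}e^{\pm i\xi}(1+\epsilon),\qquad
|\epsilon|+|\epsilon_\xi|\lesssim\int|R\,d\xi|,
\end{equation}
where the integral is taken from the start of the path
\cite[Ch.~6, Sect.~11]{O}. Near a simple real turning point, let $\zeta$ be
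Langer's variable, defined by $\zeta\,d\zeta^2=-Q\,dx^2$ and $\zeta=0$ at
that point. There the analogous approximation by Airy functions holds, with
the error controlled by $\int|\{x,\zeta\}|\,|\zeta|^{-1/2}d\zeta$, where
$\{x,\zeta\}$ is the Schwarzian derivative \cite[Ch.~11, Sect.~3]{O}.

\begin{proof}
{\em Step 1. Uniform bounds.} All turning points are now simple, and at least
two in each period are real. Let $r(x)$ be the distance from $x$ to the
turning points in the metric $|Q|^{1/2}|dx|$. Let $\ell(x)$ now denote the
minimum of $1$ and the Euclidean distance to them.

\begin{Lemma}\label{flat}
At every $x\in\mathbb C$ with $Q(x)\ne0$,
\[
|Q^{(k)}|\lesssim|Q|\ell^{-k}\quad(k=1,2),\qquad
r\lesssim|Q|^{1/2}\ell,\qquad\omega\lesssim|Q|^{1/2}/\ell .
\]
\end{Lemma}

\begin{proof}
The function $Q$ is a constant times a product of two or four factors
$\sin(x-x_j)$. Hence $|Q|\lesssim|Q(x)|$ on the disc of radius $\ell(x)$
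about $x$. This gives the first bound, and also the second if $\ell(x)<1$.

If $\ell(x)=1$, each factor has modulus $\asymp\cosh\im(x-x_j)$. Two of the
$x_j$ are real, and the others are real or conjugate. So the product of
these majorants decreases exponentially as $x$ moves vertically to
$\mathbb R$. This segment, followed by a real one, reaches a turning point
and has length $O(|Q(x)|^{1/2})$.

For the last bound, note that $dx/\sqrt Q$ is the holomorphic differential
of the elliptic curve that doubly covers the sphere of $e^{2ix}$. A disc of
radius $c\ell(x)$ about $x$ embeds in this curve. Its image under
$\int dx/\sqrt Q$ contains a disc of radius $\asymp\ell|Q|^{-1/2}$. So every
nonzero period has modulus $\gtrsim\ell|Q|^{-1/2}$. The period around a well
has modulus at most $4\pi/\omega$.
\end{proof}

The metric is complete and flat, with cone angles $3\pi$ at the turning
points. So each geodesic is the unique shortest path between its ends
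\cite[Sects.~14, 16]{S}. In particular, $\mathbb R$ is a geodesic, and the
ball of radius $\mu/2$ about a real turning point is a cone. Nonreal turning
points are at distance at least $\mu/2$ from $\mathbb R$. The real axis
meets any ball in a set whose length is at most twice the radius.
Consequently,
\begin{equation}\label{rint}
\int r^{-2}|d\xi|\lesssim1/\mu
\end{equation}
over the part of a real period where $r\ge\mu/4$.

Let $\lambda\in\mathbb C$, $|\lambda-E|\le4\omega$, and put
$Q_\lambda=\lambda-v$. By Lemma~\ref{flat}, on the set $r\gtrsim\mu$ we have
\begin{equation}\label{pert}
Q_\lambda=Q\,(1+O(1/r)),\qquad|R_\lambda|\lesssim r^{-2},
\end{equation}
where $R_\lambda$ is formed from $Q_\lambda$. Denote the lengths of the
wells and barriers at energy $\lambda$ by $\pi N_k(\lambda)$ and
$\sigma_k(\lambda)$. They continue holomorphically in $\lambda$ as contour
integrals. We take contours that follow $\mathbb R$ and go round the turning
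points on the circles $r=\mu/4$.

By Lemma~\ref{flat}, each circle contributes $O(1/\omega)$ to
$\int|Q|^{-1/2}|dx|$. On the real parts of the contours,
$|Q|^{-1/2}\lesssim1/(\omega\ell)$ and $\ell\gtrsim\mu\|v\|^{-1/2}$. Together
with \eqref{pert}, this gives
\begin{equation}\label{deriv}
N'(\lambda)=\omega^{-1}(1+O(1/\mu)),\qquad
|\sigma_k'(\lambda)|\lesssim l/\omega .
\end{equation}

\medskip
{\em Step 2. The real axis.} Let $\lambda$ be real. By \eqref{pert} and
Rouch\'e's theorem, the number $\kappa$ formed from $Q_\lambda$ is
$\gtrsim\mu$. So the geometric bounds of Step~1 hold for $Q_\lambda$ too. At
a real turning point, $x(\zeta)$ is univalent in a disc of radius
$\asymp\mu^{2/3}$. Hence $\{x,\zeta\}=O(\mu^{-4/3})$ in a smaller disc, and
the Airy approximation there has error $O(1/\mu)$. Elsewhere, \eqref{LG} has
the same error by \eqref{rint}.

The usual connection formulas therefore hold with error $O(1/\mu)$. For the
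trace $\Delta$ of the monodromy matrix they give
\begin{equation}\label{rough}
\Delta(\lambda)=\Bigl(\prod_k2e^{\sigma_k}\Bigr)
\Bigl(\prod_k\cos\pi N_k+O(1/\mu)\Bigr),
\end{equation}
with products over one period. Suppose that each $N_k$ is within $1/3$ of an
integer $j_k$. Then $\lambda$ lies in a gap, and the same approximations
show that the $k$-th well contributes $j_k$ zeros to the growing Floquet
solution. So the number of this gap is $\sum j_k$.

If there is one well, it follows that the ends of the $n$-th gap satisfy
$N=n\pm\frac12+O(1/\mu)$. With \eqref{deriv}, this proves (a).

\medskip
{\em Step 3. An exact form of $\Delta$ for two wells.} The error in
\eqref{rough} is too large for (b), since the gap may be arbitrarily small.

Number the wells $I_k$ from left to right, so that $I_{k+2}=I_k+\pi$, and
let the $k$-th barrier precede $I_k$. All turning points are real. In the
lower half-plane, let $p$ be the branch of $\sqrt{Q_\lambda}$ that is
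positive on $I_0$ for $\lambda=E$, and let $\xi=\int p\,dx$. After changing
the signs of $\alpha$ and $t$ if necessary, $p=\alpha e^{2ix}+t+o(1)$ as
$\im x\to-\infty$. Hence
\begin{equation}\label{shift}
\xi(x+\pi)=\xi(x)+\pi t,\qquad p^{-1/2}(x+\pi)=-p^{-1/2}(x).
\end{equation}
For $\lambda=E$, the argument of $p$ increases by $\pi/2$ at each turning
point. So
\[
\pi t=\pi(N_0-N_1)+i(\sigma_1-\sigma_2).
\]
This proves the last assertion of (b). It also shows that $|\re t|<n$,
whence
\[
(-1)^n\cos(\pi\re t)=-\cos\pi d,\qquad0\le d\le1.
\]

For $\lambda=E$, the function $\xi$ maps $\mathbb R$ onto a broken line that
turns left by a right angle at every vertex. The lower half-plane is
therefore made up of half-strips erected on the wells and barriers, with
quadrants between them. The half-strips over $I_k$ and over the two adjacent
barriers, together with the two quadrants between them, form a planar
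region. In it, consider the rays that go to infinity at an angle of at most
$\pi/4$ to the normal of $I_k$ and stay in the set $r\gtrsim\mu$.

By \eqref{pert}, the bound \eqref{LG} applies along these rays for all
$|\lambda-E|\le4\omega$. The rays can be joined near infinity with
arbitrarily small $\int|R_\lambda\,d\xi|$. So they all define the same
solution
\[
\psi_k=p^{-1/2}\exp\bigl(-i(-1)^k\xi\bigr)(1+\epsilon_k),
\]
which is holomorphic in $\lambda$. The error $\epsilon_k$ and its
$\xi$-derivative are $O(1/\mu)$ at the metric midpoints of $I_k$ and of both
adjacent barriers. Indeed, one can use the normal ray and the two rays at
angle $\pi/4$; on these, $r$ is at least a constant times the sum of $\mu$
and the arc length. Far out in the half-strips over the two barriers, the
same errors tend to zero.

Let $W(f,g)=fg'-f'g$. Computing at infinity and using \eqref{shift}, we get
the exact relations
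\begin{equation}\label{W}
W(\psi_k,\psi_{k+1})=2i(-1)^k,\qquad
\psi_2(x+\pi)=-e^{-i\pi t}\psi_0(x).
\end{equation}

Put $f^*(x,\lambda)=\overline{f(\bar x,\bar\lambda)}$, and let $x_k$ be the
midpoint of $I_k$. Choose multiples $\chi_k$ of $\psi_k$, holomorphic in
$\lambda$, with
\[
W(\chi_k,\chi_k^*)=2i,\qquad\chi_{k+2}(x+\pi)=\chi_k(x),
\]
and with leading term
$Q_\lambda^{-1/4}\exp(-i\int_{x_k}^x\sqrt{Q_\lambda})$ near $x_k$, the roots
being principal. Write $\chi_{k-1}=A_k\chi_k+B_k\chi_k^*$. Then
\[
2iA_k=W(\chi_{k-1},\chi_k^*),\qquad-2iB_k=W(\chi_{k-1},\chi_k).
\]
By \eqref{W},
\begin{equation}\label{B}
B_2=e^{i\pi t}B_1 .
\end{equation}

On the $k$-th barrier, $\chi_{k-1}$ grows to the right and $\chi_k^*$ grows
to the left. Each acquires the factor $e^{-i\pi/4}$ from its fourth root.
Evaluating the Wronskians at the midpoints of the barriers, we find
\[
A_1A_2=e^{\sigma_1(\lambda)+\sigma_2(\lambda)-i\pi N(\lambda)}
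\bigl(1+O(1/\mu)\bigr)
\]
in the disc $|\lambda-E|\le4\omega$. For real $\lambda$ we also get
\begin{equation}\label{eps}
\varepsilon_k:=1/|B_k|=e^{-\sigma_k(\lambda)}(1+O(1/\mu))\le e^{-\mu/2},
\qquad|A_k|^2=1+|B_k|^2 .
\end{equation}
Put $\nu=-\pi^{-1}\arg(A_1A_2)$, taking the branch close to $N$. By
\eqref{deriv} and Cauchy's estimate,
\begin{equation}\label{nu}
\nu=N+O(1/\mu),\qquad\nu'=\omega^{-1}(1+O(1/\mu))
\end{equation}
for real $|\lambda-E|\le2\omega$. The trace of the monodromy is
$2\re(A_1A_2+B_1\overline{B_2})$. By \eqref{B}, this means that
\begin{equation}\label{disc}
(-1)^n\frac\Delta2
=\frac{T\cos\pi(\nu-n)-\cos\pi d}{\varepsilon_1\varepsilon_2},
\qquad T=\sqrt{(1+\varepsilon_1^2)(1+\varepsilon_2^2)} .
\end{equation}

\medskip
{\em Step 4. The ends of the gap.} Since
$T\ge1+\varepsilon_1\varepsilon_2$, the right side of \eqref{disc} is at
least $1$ at $\nu=n$ and at most $-1$ at $\nu=n\pm1$.

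The point $\nu=n$ belongs to $[\lambda_n^-,\lambda_n^+]$. To see this, note
that $N_0$ and $N_1$ equal $(N\pm\re t)/2$. If $d\ge1/2$, the count in
Step~2 applies at this point. If $d<1/2$, it places the points $\nu=n\pm1$
in the gaps numbered $n\pm1$, which gives the same conclusion.

Thus $\lambda_n^\pm$ lie on either side of the point $\nu=n$ and satisfy
$|\nu-n|<1$. At both of them, \eqref{disc} gives
\[
2T\sin^2\frac{\pi(\nu-n)}2=2\sin^2\frac{\pi d}2
+\frac{(\varepsilon_1-\varepsilon_2)^2}{T+1+\varepsilon_1\varepsilon_2}.
\]
If $d\ge1/\mu$, then $|\nu-n|=d+O(e^{-\mu/2})$, and (b) follows from
\eqref{nu}. If $d<1/\mu$, then
\[
|\nu-n|=\sqrt{d^2+\pi^{-2}(\varepsilon_1-\varepsilon_2)^2}\,
\bigl(1+O(\mu^{-2})\bigr),
\]
and $|\lambda_n^\pm-E|\lesssim\omega/\mu$. By \eqref{B}, the ratio
$\varepsilon_1/\varepsilon_2$ equals $e^{\sigma_2(E)-\sigma_1(E)}$ exactly.
So \eqref{eps} and \eqref{deriv} give
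\[
\varepsilon_1-\varepsilon_2
=\bigl(e^{-\sigma_1(E)}-e^{-\sigma_2(E)}\bigr)\bigl(1+O(l/\mu)\bigr)
\]
at both ends, with no loss from cancellation. Again (b) follows from
\eqref{nu}.
\end{proof}

\section{Comments}\label{comments}

1. Theorem~\ref{exact} covers all parameters, but \eqref{main3} does not. It
gives no asymptotics when $\mu$ stays bounded, or when $\mu=O(l)$ in the
case of two barriers. Apart from bounded $n$, these are the transition
regions at the critical values of $v$. We have not evaluated the integral
\eqref{main1} there. Near a nondegenerate maximum the known formulas come
from parabolic cylinder functions \cite{WK,Mz}. If $v=n^2w$ with $w$ fixed,
and $E/n^2$ is not a critical value of $w$, then $\mu$ is proportional to
$n$ and all errors in \eqref{main3} are $O(1/n)$, with constants depending
on $w$.

\medskip
2. For the Mathieu equation, formal WKB series are known to satisfy a
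relation between the level spacing and the derivative of the tunnelling
exponent in the coupling; see \cite{BD,DU} and the references there. The
formula $\dot\kappa=-\omega/2$ is the leading order of such a relation, and
\eqref{ode} may be viewed as an exact counterpart for the eigenvalues
themselves. The use of solutions normalized at infinity to write $\Delta$
exactly, as in \eqref{disc}, comes from the exact WKB method; compare
\cite{G,HN}.

\medskip
3. Lemma~\ref{comm} is special to two harmonics. With a third harmonic, the
entry $(k,l)=(2,-1)$ of the commutator equals $4a_3$. The right side of
\eqref{KH} then acquires further terms, and our derivation of the
homogeneous equation \eqref{ode} breaks down.

\end{document}
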